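\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\fix}{\mathrm{fix}\,}
\newcommand{\ifz}{\mathsf{ifz}}
\newcommand{\orr}{\mathbin{\mathsf{or}}}
\newcommand{\td}{\mathfrak d}
\newcommand{\hh}{\mathfrak h}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\All}{\mathit{All}}

\title{Tropical Geometry of Finitary Probabilistic Programs:\\ How Large Is the Tropical Degree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

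\begin{document}
\maketitle

\begin{abstract}
Barbarossa and Pistone proved that every probabilistic PCF program has a finite \emph{tropical degree}: whatever the values of its parameters, a most likely run can be found among runs with boundedly many choices. Their argument gives no bound. We make their theorem effective for all programs over the Booleans, with unrestricted recursion and duplication, and we determine how fast the degree grows. For programs of order $k$ with $n$ parameters it is at most a tower of exponentials of height $4kn+1$ in the size of the program, and the optimal height is $4kn-O(k+n)$. At order one the optimal height is exactly $3$, for any number of parameters. From order two on it is $\Theta(kn)$, so the degree is already non-elementary at order two. When the probabilities are fixed, the optimal height is exactly $2k+1$.
\end{abstract}

\section{Introduction}

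\paragraph{Most Likely Runs}
A probabilistic program may return a given value along infinitely many runs. To explain that value is to find a run of highest probability. If the biases of the coins are left as parameters, the explanation depends on them, and one would like a finite object describing it for all their values at once.

Barbarossa and Pistone showed that such an object exists for probabilistic PCF. After taking negative logarithms, the probability of a most likely run is a tropical polynomial in the parameters \cite[Corollary 5.1]{BP}. The least degree of such a polynomial is the \emph{tropical degree} of the program. It measures how many random choices an inference procedure must be prepared to explore.

\paragraph{From Finiteness to Bounds}
The proof in \cite{BP} is a well-foundedness argument. The accompanying procedure converges to the polynomial \cite[Theorem 7.5]{BP}, but cannot tell when it has converged. For the full language this is unavoidable. The degree is not computable \cite[Theorem 5.3]{BP}, and programs making one choice per step of a Turing machine show that it has no computable bound.

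This obstruction comes from the natural numbers. We remove them and nothing else: recursion at all types and duplication of arguments remain unrestricted. The resulting \emph{finitary} language is the one usually studied through probabilistic higher-order recursion schemes \cite{KDG,DFP}. We show that a computable number of unfoldings of the fixpoints captures the tropical polynomial exactly. This gives a terminating solution to both inference tasks of \cite{BP}: finding a most likely run, and finding the parameter values that make a given run most likely.

\paragraph{The Height of the Tower}
In higher-order verification one expects a tower of exponentials whose height depends on the order of the program alone. The tropical degree behaves differently. At order $k$, each parameter can add about $4k$ levels to the tower (Theorem~\ref{thm:main}). In particular the degree is non-elementary at the fixed order two. Order one is the exception: there it is triply exponential, however many parameters there are.

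The closest earlier bound is due to Mandel, Mascle and Zetzsche \cite{MMZ}, who construct small indexed grammars whose only word has triply exponential length. This amounts to our lower bound at order one. Our construction for large orders uses a device of Uezato \cite{Uezato}, in which pools of names are rebuilt repeatedly and audited at the end. In his work the audit is enforced by a prescribed output word. Here it is enforced by optimality, which lets us repeat the construction once for each letter.

\paragraph{Outline of the Paper}
Section~\ref{sec:lang} presents the language and the tropical degree. Section~\ref{sec:over} states the main theorem and explains the ideas informally. Section~\ref{sec:upper} proves the general upper bound and gives the algorithm. Section~\ref{sec:one} treats order one, and Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:conc} discusses related work and what remains open. Two routine proofs are in the appendix.

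\section{Finitary Parametric PCF}\label{sec:lang}

\subsection{The Language}

Types are $A::=o\mid A\to A$, where $o$ is the type of Booleans. Terms are
\[
M::=0\mid 1\mid \ifz(M,M,M)\mid x\mid\lambda x.M\mid MM\mid \fix f.M\mid M\oplus_{X_i}M\qquad(1\le i\le n),
\]
with the usual simple typing. Here $\fix f.M$ stands for $\mathrm Y(\lambda f.M)$, and any $\mathrm YN$ can be written $\fix f.Nf$. A \emph{program} is a closed term of type $o$.

Evaluation is by weak head call-by-name reduction, as in \cite{BP}. The conditional takes its first branch on $0$ and its second on $1$. The term $M\oplus_{X}N$ reduces to $M$ with weight $X$ and to $N$ with weight $\overline X$. We call the $2n$ symbols $X_i,\overline{X_i}$ \emph{letters}. A \emph{run} is a reduction to a value $b\in\{0,1\}$. Its weight is a monomial in the letters, identified with a vector $\mu\in\N^{2n}$, and its \emph{degree} $|\mu|$ is the number of choices it makes. Let $\Sigma_b(M)$ be the set of monomials of the runs of $M$ to $b$.

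The order of a type is given by $\mathrm{ord}(o)=0$ and $\mathrm{ord}(A\to B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B))$. The \emph{order} of a term is the largest order of the type of a subterm, with $\fix f.M$ counted as a single construct. Its \emph{size} $s$ is its number of symbols when all subterms are annotated with their types. In upper bounds we discard parameters that do not occur, so $n\le s$. We put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. Logarithms written $\log$ are in base $2$.

\subsection{The Tropical Degree}

For $z\in[0,\infty]^{2n}$, the \emph{cost} of $\mu$ is $\mu\cdot z$, where $0\cdot\infty=0$. If $z$ lists the negative logarithms of the probabilities of the letters, the cheapest runs are the most likely ones. An element of $\Sigma_b(M)$ of least cost is called \emph{$z$-optimal}.

\begin{definition}[\cite{BP}]
The \emph{tropical degree} $\td_b(M)$ is the least possible value of $\max_{\mu\in S}|\mu|$ over finite $S\subseteq\Sigma_b(M)$ such that $\min_{\mu\in S}\mu\cdot z=\inf_{\mu\in\Sigma_b(M)}\mu\cdot z$ for all $z\in[0,\infty]^{2n}$.
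\end{definition}

We assume throughout that $\Sigma_b(M)\ne\emptyset$; otherwise the degree is taken to be $0$. The \emph{Newton polyhedron} of $M$ at $b$ is $\mathrm{conv}(\Sigma_b(M))+\mathbb R_{\ge0}^{2n}$.

\begin{lemma}\label{lem:vert}
Each vertex of the Newton polyhedron is the unique $z$-optimal monomial for some $z\in(0,\infty)^{2n}$, and $\td_b(M)$ is the largest degree of a vertex. For any ordering of the letters, the lexicographically least element of $\Sigma_b(M)$ is a vertex.
\end{lemma}
\begin{proof}
By Dickson's lemma, $\Sigma_b(M)$ has finitely many componentwise minimal elements. They determine the polyhedron and all the infima. The normal cone at a vertex is full-dimensional and lies in the non-negative orthant, which gives the first claim. Hence every admissible $S$ contains all vertices. Conversely, the vertices attain the infimum for finite $z$, and for infinite $z$ by monotone limits. Finally, the lexicographically least element is the unique optimum when the coordinates of $z$ are positive and decrease fast enough.
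\end{proof}

\begin{remark}
The theorem of \cite{BP} also covers terms with Boolean arguments, each value of each argument being treated as a further letter. This case reduces to ours by applying the term to arguments $0\oplus_{Y_j}1$ with fresh parameters $Y_j$.
\end{remark}

\subsection{Models}

A \emph{model} is a complete lattice $D_o$ with Scott-continuous interpretations of $0$, $1$, $\ifz$ and $\oplus_{X_i}$ at type $o$. We let $D_{A\to B}$ consist of the continuous maps, extend $\ifz$ and $\oplus$ pointwise, and interpret $\mathrm{fix}$ by least fixpoints. Every model validates $\beta\eta$-conversion, and $\Omega=\fix f.f$ denotes $\bot$.

In the \emph{run model}, $D_o$ is the powerset of $\{0,1\}\times\N^{2n}$. Write $\mu e$ for the result of multiplying all monomials in $e$ by $\mu$. Then $\sem b$ contains only $b$ with the empty monomial, $e\oplus_Xe'=Xe\cup\overline Xe'$, and $\ifz(e,e_0,e_1)=\bigcup_{(b,\mu)\in e}\mu e_b$. The following adequacy property is standard and is proved in the appendix.

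\begin{lemma}\label{lem:adeq}
In the run model, a program $M$ denotes $\{(b,\mu)\mid\mu\in\Sigma_b(M)\}$.
\end{lemma}

\section{How Long Can a Most Likely Run Be?}\label{sec:over}

Let $\Delta_{k,n}(s)$ be the largest tropical degree of a program of order at most $k$ and size at most $s$ with at most $n$ parameters. Let $\hh(k,n)$ be the least $h$ such that $\Delta_{k,n}(s)\le\exp_h(s^{O(1)})$, where the constant may depend on $k$ and $n$.

\begin{theorem}\label{thm:main}
Let $k,n\ge1$.
\begin{enumerate}
\item $\hh(k,n)\le 4kn+1$. The tropical degree and the vertices of the Newton polyhedron are computable in time $\exp_{4kn+2k+1}(s^{O(1)})$.
\item $\hh(1,n)=3$. More precisely, $\Delta_{1,n}(s)\le\exp_3(O(s\log s))$ uniformly in $n$.
\item $\hh(k,n)\ge2k+1$. If $k\ge2$ then $\hh(k,n)\ge2n$. If $k\ge8$ then $\hh(k,n)\ge(2n-1)(2k-13)$.
\end{enumerate}
Consequently $\hh(k,n)=4kn-O(k+n)$, and $\hh(k,n)=\Theta(kn)$ for $k\ge2$, with absolute constants.
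\end{theorem}

If all letters have comparable costs, a most likely run is not much longer than a shortest one. The difficulty comes from costs of very different magnitudes. A most likely run then minimises the exponent of the most expensive letter first, then that of the next one, and so on. The first exponent is at most the degree of a shortest run. Once it is bounded, a finite model can keep track of it, and this bounds the second exponent at the price of $2k$ exponentials. Repeating the step gives the upper bound.

The lower bounds show that this accumulation really occurs, because optimality can count where the program cannot. Suppose that a loop holds a number $b$, initially $T$, and is heavily charged unless it exits with $b=0$. In each iteration it chooses $u,v$ with $u+v=T-1$, emits $W^{b+u}$ copies of a letter, and sets $b:=v$. An iteration emits $W^T$ copies if it lowers $b$ by one, and at least $W^{T+1}$ if it lowers $b$ by more. So for $W>T$ a cheapest run makes at least $T$ iterations, although the program never inspects $b$. Meanwhile the loop can build much larger numbers free of charge, for use with the next letter.

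\section{Upper Bounds via Finite Models}\label{sec:upper}

In this section $M$ has order at most $k\ge1$ and size $s$, and the outcome $b$ is fixed.

\subsection{Unfolding and Normalising}

For $r\ge2$, let $M^r$ be obtained by replacing, innermost first, each $\fix f.N$ by $N_r$, where $N_0=\Omega$ and $N_{i+1}=N[N_i/f]$. Treat $\Omega$ as a constant. A \emph{choice tree} is a program built from $0,1,\Omega,\ifz,\oplus$ at type $o$ only. A run of a choice tree visits each node at most once. The next lemma is the classical normalisation estimate (cf.~\cite{Schw}), in the form we need.

\begin{lemma}\label{lem:nf}
One can compute a choice tree $U_r$ with at most $\exp_k(s^{r^s+O(1)})$ nodes that has the same denotation as $M^r$ in every model. The sets $\Sigma_b(U_r)$ increase with $r$, and their union is $\Sigma_b(M)$.
\end{lemma}
\begin{proof}
Unfolding a fixpoint raises the number of nodes of its body at most to the power $r$. So $M^r$ has at most $s^{r^s}$ nodes. Push $\ifz$, $\oplus$ and $\Omega$ to type $o$ and take the $\eta$-long form. This multiplies the size by $s^{O(1)}$ and does not raise the order. Every ground subterm is now $H P_1\cdots P_m$, where the head $H$ is a variable, a constant or an abstraction. Let $\|P\|$ count these subterms in $P$.

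Suppose that all abstractions in head position have order at most $j\ge1$. Define $P'$ by contracting, innermost first, every redex $(\lambda\vec x.Q)\vec N$ whose head has order $j$, substituting all its arguments at once. The arguments have order less than $j$, so all redexes of $P'$ have order less than $j$.

We claim that $\|P'\|\le2^{\|P\|}-1$. For a contracted redex,
\[
\|Q'[\vec N'/\vec x]\|\le\|Q'\|\,(1+\max_i\|N_i'\|)\le(2^{\|Q\|}-1)\,2^{\max_i\|N_i\|}.
\]
For any other node, use $1+\sum_i(2^{a_i}-1)\le2^{1+\sum_ia_i}-1$. After $k$ rounds we have a closed normal term of type $o$, which is a choice tree. The last assertion follows from continuity and Lemma~\ref{lem:adeq}.
\end{proof}

\subsection{One Letter at a Time}

Let $z\in[0,\infty)^{2n}$. A letter $a$ is \emph{heavy} if $z_a>0$. We say that $z$ is \emph{$B$-bounded} if every $z$-optimal monomial has exponent at most $B$ at every heavy letter.

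\begin{proposition}\label{prop:short}
There is a constant $c$, computable from $k$, with the following property. If $z$ is $B$-bounded, then $\Sigma_b(U_H)$ contains a $z$-optimal monomial of $M$, where $H=\exp_{k-1}((B+2)^{s^{c}})$. The size of $U_H$, and hence the degree of this monomial, is at most $g_k(B):=\exp_{2k}((B+2)^{s^{c'}})$ for another such constant $c'$.
\end{proposition}
\begin{proof}
Let $V=\{\nu\cdot z\mid\nu\in\{0,\dots,B\}^{2n}\}\cup\{\infty\}$. Let $x\dotplus y$ be the smallest element of $V$ that is at least $x+y$. Consider the model $D_o=V^{\{0,1\}}$, ordered by reverse numerical order. A value has cost $0$ at itself and $\infty$ at the other value, and
\[
(x\oplus_Xy)_b=\min(z_X\dotplus x_b,\ z_{\overline X}\dotplus y_b),\qquad
\ifz(x,y,y')_b=\min(x_0\dotplus y_b,\ x_1\dotplus y'_b).
\]
These maps are monotone. Induction on a choice tree $U$ shows two facts.
\begin{itemize}
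\item[(i)] If $\sem U_b$ is finite, then $U$ has a run to $b$ of cost at most $\sem U_b$, since we only round upwards.
\item[(ii)] If $\nu\in\Sigma_b(U)$ has heavy exponents at most $B$, then $\sem U_b\le\nu\cdot z$, since the costs of all parts of that run lie in $V$.
\end{itemize}

The lattice $D_o$ has $v\le(B+2)^{4s}$ elements. Let $\sigma_j$ be the largest cardinality of $D_A$ for $A$ of order at most $j$ and size at most $s$. Then $\sigma_0=v$ and $\sigma_{j+1}\le v^{\sigma_j^s}$, so $\sigma_j\le\exp_j(v^{s^{O(1)}})$. A strictly increasing chain in a domain of order at most $k$ has at most $v\sigma_{k-1}^s$ steps. This is at most $H$ for a suitable $c$. Hence all fixpoints are reached after $H$ iterations, and $\sem{U_r}=\sem M$ for all $r\ge H$.

A $z$-optimal $\mu$ belongs to $\Sigma_b(U_r)$ for large $r$. By (ii), $\sem{U_H}_b=\sem{U_r}_b\le\mu\cdot z$. By (i), $U_H$ has a run of cost at most $\mu\cdot z$. Its monomial lies in $\Sigma_b(M)$, so it is optimal. The size bound follows from Lemma~\ref{lem:nf}.
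\end{proof}

We now add the letters one by one, in the manner of Rackoff's induction on counters \cite{Rackoff}.

\begin{lemma}\label{lem:peel}
Let $g:\N\to\N$ satisfy $g(B)\ge B$. Suppose that, for all $B$, every $B$-bounded $z$ has an optimal monomial of degree at most $g(B)$. Then every $z\in(0,\infty)^{2n}$ is $g^{2n}(0)$-bounded, where $g^{2n}$ is the $2n$-th iterate of $g$.
\end{lemma}
\begin{proof}
Number the letters so that $z_1\ge\dots\ge z_{2n}$. Let $z^j$ keep the first $j$ coordinates of $z$ and set the others to $0$. Put $B_{-1}=0$ and $B_j=g(B_{j-1})$. We prove by induction on $i$ that $z^i$ is $B_{i-1}$-bounded. This is vacuous for $i=0$.

Let $\mu$ be $z^i$-optimal and let $j<i$. By induction there is a $z^j$-optimal $\nu$ with $|\nu|\le B_j$. Then
\[
\mu\cdot z^j+\mu_{j+1}z_{j+1}\ \le\ \mu\cdot z^i\ \le\ \nu\cdot z^i\ \le\ \nu\cdot z^j+B_jz_{j+1}\ \le\ \mu\cdot z^j+B_jz_{j+1}.
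\]
Thus $\mu_{j+1}\le B_j\le B_{i-1}$, as required. Take $i=2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We have $g_k(0)=\exp_{2k+1}(s^{c'})$, and each further application of $g_k$ adds $2k$ to the height. So $B:=g_k^{2n}(0)\le\exp_{4kn+1}(s^{O(1)})$. Lemmas~\ref{lem:vert} and~\ref{lem:peel} give $\td_b(M)\le2nB$.

Apply Proposition~\ref{prop:short} once more with this $B$. The single choice tree $U_H$ contains an optimal monomial for every positive $z$, so it has the same Newton polyhedron as $M$. Compute $U_H$, list the monomials of its subtrees bottom-up, and select the vertices by linear programming. This takes time $g_k(B)^{O(n)}$, which is within the stated bound.
\end{proof}

The vertices answer both inference tasks. For given probabilities, a cheapest vertex is the monomial of a most likely run, and such a run can then be found by enumeration. The costs for which a given monomial is optimal are described by one linear inequality per vertex.

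\section{Programs of Order One}\label{sec:one}

At order one, a letter costs much less than the two exponentials allowed by Proposition~\ref{prop:short}. To see this we represent runs by derivations and shorten them directly.

\subsection{Derivations}

Let $M$ have order at most one, so that all arguments and $\lambda$-bound variables have type $o$. Rename bound variables apart and list the $\lambda$-bound ones as $\vec x$. By $\lambda$-lifting, each subterm $P$ gives a first-order function $F_P(\vec x,\vec y)$, where $\vec y$ are the arguments that $P$ expects:
\begin{gather*}
F_x=x,\qquad F_b=b,\qquad F_{\fix f.P}=F_f=F_P,\qquad F_{P\oplus_XQ}=F_P\oplus_XF_Q,\\
F_{\lambda x.P}(\vec x,y,\vec y)=F_P(\vec x[y/x],\vec y),\qquad F_{PQ}(\vec x,\vec y)=F_P(\vec x,F_Q(\vec x),\vec y),\\
F_{\ifz(P,Q,Q')}(\vec x,\vec y)=\ifz(F_P(\vec x),F_Q(\vec x,\vec y),F_{Q'}(\vec x,\vec y)).
\end{gather*}
A \emph{slot} of $F$ is an argument position together with a value in $\{0,1\}$. There are at most $\alpha=4s$ slots. A \emph{state} is a triple $(F,b,S)$, read as ``$F$ returns $b$ and consults exactly the slots in $S$''. There are $2^{O(s)}$ states.

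A \emph{derivation} of a state is a finite tree that selects one way for the equation of $F$ to behave in this way.
\begin{itemize}
\item Variables and values are leaves. Abstractions, fixpoints and recursion variables have one child.
\item A choice has one child, for the chosen branch. A conditional has two, for the guard and the selected branch.
\item An application has one child for $F_P$. It also has one child for $F_Q$ for each value of that argument which the first child consults.
\end{itemize}
Thus all consultations of a slot follow the same subderivation. Substituting along the equations, each node $u$ gets a formal expression $\nu_u+\sum_{x\in S}m_u(x)\,x$. Here $\nu_u$ is the monomial produced by the subderivation at $u$, and $m_u(x)\ge1$ counts its consultations of $x$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:der}
The monomials of the derivations of $(F_M,b,\emptyset)$ belong to $\Sigma_b(M)$. For every $z\in[0,\infty)^{2n}$ they include a $z$-optimal one.
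\end{lemma}

\subsection{Shortening an Optimal Derivation}

\begin{proposition}\label{prop:one}
There is an absolute constant $c$ such that, if $B\ge\exp_3(cs)$ and $z$ is $B$-bounded, some $z$-optimal monomial has degree at most $2^{(\log B)^{cs}}$.
\end{proposition}
\begin{proof}
Take a $z$-optimal derivation with as few nodes as possible. Its monomial has at most $\beta=2sB$ heavy letters. For a node $u$, let $c_u=\nu_u\cdot z$, and let $v_u(x)$ be the cost of the argument that the rest of the derivation supplies to slot $x$. Put $f_u=c_u+m_u\cdot v_u$.

The total cost is an increasing function of $f_u$. A descendant $u'$ of $u$ with the same state could be grafted in place of $u$. So minimality gives
\begin{equation}\label{eq:cut}
c_{u'}+m_{u'}\cdot v_u>f_u .
\end{equation}

\emph{Step 1: the derivation has height $(\log B)^{O(s)}$.}
If $v_u(x)>0$, then $m_u(x)\le\beta$, and $v_u(x)\in[z_a,\beta z_a]$ for some heavy letter $a$. Colour $u$ by its state, by the set of slots with $v_u(x)>0$, and by $\lfloor\log m_u(x)\rfloor$ and $\lfloor\log v_u(x)\rfloor$ for those slots. There are $(\log B)^{O(s)}$ colours.

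Given two nodes $u$ above $u'$ of the same colour, label the pair by the set of slots $x$ such that the argument supplied to slot $x$ of $u'$ consults slot $x$ of $u$. There are at most $q=2^\alpha$ labels. Put $r=4\alpha$. By Ramsey's theorem, any $q^{q(r+1)}$ nodes of one colour on a branch include nodes $u_0,\dots,u_r$, listed downwards, all of whose pairs have the same label $E$. Since $q^{q(r+1)}=\exp_2(O(s))\le\log B$, it suffices to show that such nodes cannot exist. Write $c_i,m_i,v_i,f_i$ for their data.

Expand one evaluation of $u_0$ into a tree in which each consultation of an argument is a separate subtree. Inside it fix one evaluation of $u_1$, inside that one evaluation of $u_2$, and so on. An \emph{$(i,x)$-block} is one of the $m_i(x)$ consultations of slot $x$ by the fixed evaluation of $u_i$. It has level $i$ and cost $v_i(x)$. The blocks have the following properties.
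\begin{itemize}
\item Distinct blocks of the same level are disjoint.
\item For $i<j$, a block of level $i$ is either inside a block of level $j$ or disjoint from the fixed evaluation of $u_j$.
\item For $i<j$, a $(j,x)$-block contains an $(i,x)$-block exactly when $x\in E$.
\end{itemize}
In particular, the letters counted by $c_r$ lie in no block.

For each $x\in E$ and each $(r,x)$-block, choose nested $(i,x)$-blocks for $i=r-1,\dots,0$, and mark the last one. The marked blocks are disjoint and cost $\sum_{x\in E}m_r(x)v_0(x)$ in total.

Among the slots outside $E$, let $y$ maximise $m_r(y)v_0(y)$. If there is no such slot, omit the terms involving $y$ below. The $(i,y)$-blocks for $0\le i\le r$ are pairwise disjoint. They are also disjoint from the marked blocks, because at each level a marked block lies in a block of a slot in $E$. The colours agree, so $m_i(y)v_i(y)\ge\frac14m_r(y)v_0(y)$. Therefore
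\[
f_0\ \ge\ c_r+\sum_{x\in E}m_r(x)v_0(x)+\frac{r+1}4\,m_r(y)v_0(y)\ \ge\ c_r+m_r\cdot v_0,
\]
which contradicts \eqref{eq:cut}.

\emph{Step 2: from height to degree.}
Put $\|u\|=1+|\nu_u|+\sum_xm_u(x)$, and let $\kappa$ be the largest such number among the children of $u$. Leaves have $\|u\|\le2$, and other nodes that are not applications have $\|u\|\le2\kappa$. For an application with function child $p$ and argument children $p'$, supplied to slots $x_{p'}$,
\begin{equation}\label{eq:app}
\|u\|\le\|p\|+\sum_{p'}m_p(x_{p'})\,\|p'\|\le2\kappa^2 .
\end{equation}

If $f_u=0$, then all nodes below $u$ have cost $0$ too. By \eqref{eq:cut}, no state repeats on a branch below $u$. That subderivation therefore has height $2^{O(s)}$, and so $\|u\|\le\exp_3(O(s))\le B$.

Now consider any term of the sum in \eqref{eq:app}. If $f_{p'}>0$, then $m_p(x_{p'})\le\beta$. If $f_{p'}=0$, then $\|p'\|\le B$ and $m_p(x_{p'})\le\kappa$. Hence $\|u\|\le3\beta\kappa$ at every internal node. By Step 1, the root has degree at most $2(3\beta)^{(\log B)^{O(s)}}=2^{(\log B)^{O(s)}}$.
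\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(2)]
Apply Lemma~\ref{lem:peel} with $g(B)=2^{(\log B')^{cs}}$, where $B'=\max(B,\exp_3(cs))$. Each application multiplies $\log\log B'$ by $cs$. Since $n\le s$, we get $\log\log g^{2n}(0)\le(cs)^{2s}2^{cs}=2^{O(s\log s)}$. Conclude by Lemma~\ref{lem:vert}.
\end{proof}

\section{Lower Bounds via Lexicographic Minima}\label{sec:lower}

Put $M;N=\ifz(M,\Omega,N)$ and $M\orr N=M\oplus_{X_n}N$. Let $L=2n-2$, let $a_1,\dots,a_L$ be the letters of $X_1,\dots,X_{n-1}$, and let $a_{L+1}=X_n$. The \emph{tick} $t_\ell$ is $1\oplus_X\Omega$ if $a_\ell=X$, and $\Omega\oplus_X1$ if $a_\ell=\overline X$. Our programs make choices only through ticks and $\orr$.

The \emph{tick vector} of a run counts its executions of $t_1,\dots,t_{L+1}$. In this section we use the run model with tick vectors in place of monomials, so that $\orr$ is union. Lemma~\ref{lem:adeq} holds for it with the same proof. Call a run to $1$ \emph{leading} if its first $L$ tick counts are lexicographically least.

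\begin{lemma}\label{lem:lex}
If $M$ has a run to $1$ and every leading run performs at least $m$ ticks $t_{L+1}$, then $\td_1(M)\ge m$.
\end{lemma}
\begin{proof}
Order the letters starting with $a_1,\dots,a_L$. The least monomial comes from a leading run, and it is a vertex by Lemma~\ref{lem:vert}.
\end{proof}

Let $A^{(0)}=A$ and $A^{(j+1)}=A^{(j)}\to A^{(j)}$. Church numerals $\num m$ have the types $A^{(j+2)}$ and satisfy $\num m\circ\num m=\num{m^2}$ and $\num m\,\num2=\num{2^m}$. Let $d=\lambda x.\,x;x$, so that $d^mt_\ell$ performs $2^m$ ticks. From now on $s\ge5$ is the index of a family of programs of size polynomial in $s$.

\subsection{Counters and Fixed Probabilities}

We use the standard higher-order counters (cf.~\cite{Jones}). Fix a type $\BB$ with elements $\s{tt},\s{ff}$ and a definable conditional, from which lazy Boolean connectives are defined. A \emph{counter of range $m$} is a type $A$ with sets $E_0,\dots,E_{m-1}\subseteq D_A$ and terms $\s{top}:A$, $\s{dec}:A\to A$, $\s{zero}:A\to\BB$. We require that $\s{top}\in E_{m-1}$, that $\s{dec}$ maps $E_{i+1}$ into $E_i$, and that $\s{zero}$ is $\s{tt}$ on $E_0$ and $\s{ff}$ on the other $E_i$.

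\begin{lemma}\label{lem:count}
A counter of range $m$ on $A$ yields one of range $2^m$ on $A\to\BB$. The new subterms have order at most $\mathrm{ord}(A\to\BB)+1$.
\end{lemma}
\begin{proof}
Let $x$ represent $j$ if it maps all of $E_i$ to the $i$-th binary digit of $j$, for each $i$. The term
\[
\s{low}=\fix f.\lambda x\,i.\ \s{zero}\,i\vee\big(\neg x(\s{dec}\,i)\wedge f\,x\,(\s{dec}\,i)\big)
\]
tests whether all digits below position $i$ vanish. Take $\s{top}'=\lambda i.\s{tt}$, $\s{dec}'=\lambda x\,i.\ x\,i\ \mathrm{xor}\ \s{low}\,x\,i$, and $\s{zero}'=\lambda x.\ \neg x\,\s{top}\wedge\s{low}\,x\,\s{top}$.
\end{proof}

With $\BB=o$, a tuple of $s$ Booleans, passed as $s$ separate arguments, is a counter of range $2^s$. Applying the lemma $k-1$ times gives the \emph{native counter}. It has range $\exp_k(s)$, values of order $k-1$, and operations of order $k$ and size $s^{O(1)}$.

\begin{theorem}\label{thm:single}
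For each $k\ge1$ there are programs of order $k$ and size $s^{O(1)}$, with one parameter, whose only run has degree at least $\exp_{2k+1}(s-1)$.
\end{theorem}
\begin{proof}
Let $\delta_0=d$, and let $\delta_j=\num2:o^{(j+1)}$ for $j\ge1$. Then $\delta_j^m\delta_{j-1}=\delta_{j-1}^{2^m}$. With the native counter and $\phi:o^{(k-1)}$, put
\[
P=\fix f.\lambda i\,\phi.\ \s{if}\ \s{zero}\,i\ \s{then}\ \delta_{k-1}\phi\ \s{else}\ f\,(\s{dec}\,i)\,(f\,(\s{dec}\,i)\,\phi).
\]
Then $P\,\s{top}=\delta_{k-1}^{2^I}$, where $I=\exp_k(s)-1\ge\exp_k(s-1)$. So $P\,\s{top}\,\delta_{k-2}\cdots\delta_0\,t_{L+1}$ performs $\exp_{k+1}(I)$ ticks.
\end{proof}

This gives $\hh(k,n)\ge2k+1$ and completes Theorem~\ref{thm:main}(2). It also settles the case of fixed probabilities.

\begin{corollary}
Fix $k\ge1$ and probabilities in $(0,1)$ for the parameters. Most likely runs of programs of order $k$ and size $s$ make at most $\exp_{2k+1}(s^{O(1)})$ choices. The height $2k+1$ is optimal.
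\end{corollary}
\begin{proof}
Proposition~\ref{prop:short}, applied to the zero vector, gives a run of degree at most $g_k(0)$. For the given costs $z$, an optimal run thus has degree at most $g_k(0)\max_az_a/\min_az_a$. Optimality is Theorem~\ref{thm:single}.
\end{proof}

\subsection{Order Two}

Consider machines with finitely many registers over $\N$. Their instructions are $x:=0$, $x:=1$, $x:=y+y'$, nondeterministic jumps, and $\s{pay}_\ell(x)$, which performs $2^x$ ticks $t_\ell$. Registers cannot be tested.

Such a machine translates into a program of order two and polynomial size. The program is one recursive function whose arguments are the control location, as a tuple of Booleans, and the registers. The number $x$ is represented by $d^x:o\to o$. Addition is composition, a payment applies the register to $t_\ell$, and jumps use $\orr$. Halting executions correspond to runs to $1$ with the same tick vectors.

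Let $T_0=s$ and $T_{j+1}=2^{T_j}$. We define loops $\s{For}_j(\mathit{body})$, which read registers $\theta,w_1,\dots,w_j$. The loop $\s{For}_0(\mathit{body})$ consists of $T_0$ copies of the body. For $j\ge1$, the loop $\s{For}_j(\mathit{body})$ has private registers $b,c,u,v,g$ and is:
\[
\begin{array}{l}
b:=\theta;\ \ c:=0;\\
\text{repeat any number of times:}\\
\qquad u:=0;\ \ v:=0;\ \ g:=w_j;\\
\qquad \s{For}_{j-1}\big((u:=u+g\ \text{ or }\ v:=v+g);\ g:=g+g\big);\\
\qquad \s{pay}(b+u);\ \ b:=v;\ \ c:=c+w_j;\ \ \mathit{body};\\
\s{pay}(b+\theta);\ \ \s{pay}(c).
\end{array}
\]
Bodies contain no payments, and do not modify $\theta$, the $w_i$, or the private registers of this loop and its subloops. An execution is \emph{clean} if no argument of a payment exceeds $\theta$.

\begin{lemma}\label{lem:for}
Suppose that $\theta=T_iw_i>0$ for $1\le i\le j$. A clean execution of $\s{For}_j$ runs its body exactly $T_j$ times and makes at most $T_j^2$ payments. Conversely, every sequence of $T_j$ executions of the body occurs in a clean execution.
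\end{lemma}
\begin{proof}
The case $j=0$ is trivial. Let $j\ge1$. By induction, a clean inner loop ends with
\[
u+v=(2^{T_{j-1}}-1)w_j=\theta-w_j,
\]
and $v$ can be any multiple of $w_j$ in $[0,\theta-w_j]$. So $b+u\le\theta$ holds exactly when $v\ge b-w_j$. The payment $b+\theta$ is clean only if $b=0$, which requires at least $T_j$ iterations. The payment $c$ is clean only if there are at most $T_j$. Choosing $v=b-w_j$ each time gives a clean execution.

There are at most $T_j(T_{j-1}^2+1)+2$ payments. This is at most $T_j^2$, because $x^2+2\le2^x$ for $x\ge5$.
\end{proof}

\begin{theorem}\label{thm:two}
There are programs of order two with $n$ parameters, of size polynomial in $n+s$, whose tropical degree is at least $\exp_{2n}(s)$.
\end{theorem}
\begin{proof}
The machine has stages $0,\dots,L$. Stage $\ell$ pays with $t_\ell$, and its loops read registers $\theta^\ell,w^\ell_1,\dots,w^\ell_\ell$. It prepares the registers of the next stage as follows.
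\begin{enumerate}
\item Set $\theta^{\ell+1},w^{\ell+1}_1,\dots,w^{\ell+1}_{\ell+1}$ to $1$.
\item For each $i=0,\dots,\ell$, run $\s{For}_i$ with a body that doubles all of them except $w^{\ell+1}_{i+1}$.
\item Run $\s{For}_\ell$ with a body that doubles all of them.
\end{enumerate}
Stage $0$ uses only $\s{For}_0$ and makes no payment. After stage $L$ the machine executes $\s{pay}_{L+1}(\theta^{L+1})$ and halts.

We show that, in a leading run, each stage $\ell\ge1$ is clean and starts with
\begin{equation}\label{eq:inv}
\theta^\ell=T_\ell\prod_{i=1}^\ell T_i,\qquad w_j^\ell=\theta^\ell/T_j\quad(1\le j\le\ell).
\end{equation}
Stage $0$ establishes \eqref{eq:inv} for $\ell=1$. By Lemma~\ref{lem:for}, a clean $\s{For}_i$ multiplies the doubled registers by $T_{i+1}$. So a clean stage $\ell$ establishes \eqref{eq:inv} for $\ell+1$.

Assume \eqref{eq:inv} for $\ell$. Clean executions of stage $\ell$ exist, and they make at most $(\ell+1)T_\ell^2\le T_\ell^3<2^{T_\ell}$ payments. They therefore perform fewer than $2^{\theta^\ell+T_\ell}$ ticks $t_\ell$. In any execution of the stage, every argument of a payment is a multiple of $T_\ell$, and so is $\theta^\ell$. Hence an unclean execution performs at least $2^{\theta^\ell+T_\ell}$ ticks $t_\ell$.

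Later stages can always halt and do not use $t_\ell$. So a leading run is clean at stage $\ell$. At the end $\theta^{L+1}\ge T_{L+1}$, and the run performs at least $T_{L+2}=\exp_{2n}(s)$ ticks $t_{L+1}$. Apply Lemma~\ref{lem:lex}.
\end{proof}

Taking $n=s$ shows that no elementary-time algorithm can even write down the tropical degrees of programs of order two. At order one, the algorithm of Section~\ref{sec:upper} is elementary when run with the bound of Section~\ref{sec:one}.

\subsection{Large Orders}

The loops above pay for every iteration. To approach $2k$ exponentials per letter, we need loops that are much longer than the number of ticks they perform.

Fix $k\ge8$, and put
\[
O=(o\to o\to o)\to o,\qquad R=O\to O\to o,\qquad C_Z=(Z\to Z)\to(Z\to Z)\to Z
\]
for $Z\in\{o,R\}$. The types $O,R,C_R$ have orders $2,3,5$. A \emph{stage} is now a closed term $G:C_o^{(2)}\to C_R^{(2)}\to o$. We write $G(T)$ for $G\,\num T\,\num T$.

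Given a counter and a term $\s{exit}$, consider the loop
\[
W=\big(\fix f.\lambda i\,\phi\,\psi.\ \s{if}\ \s{zero}\,i\ \s{then}\ \s{exit}\,\phi\,\psi\ \s{else}\ f\,(\s{dec}\,i)\,(\phi\circ\phi)\,(\psi\circ\psi)\big)\ \s{top}\ \num2\ \num2,
\]
where $\phi:C_o^{(k-6)}$ and $\psi:C_R^{(k-6)}$ have order at most $k-1$. Also put
\[
\s{next}_G\,\phi\,\psi=G\,(\phi\,\num2\cdots\num2)\,(\psi\,\num2\cdots\num2),
\]
with $k-8$ copies of $\num2$ in each argument. If the counter has range $I+1$, then
\begin{equation}\label{eq:loop}
W=\s{exit}\ \num m\ \num m\ \text{ for } m=\exp_2(I),\qquad\text{and}\qquad\s{next}_G\,\num m\,\num m=G(\exp_{k-6}(I)).
\end{equation}

\begin{proposition}\label{prop:stage}
Let $\ell\le L$, and let $G$ be a stage of order at most $k$ not containing $t_\ell$. There is a stage $G'$ of order at most $k$, whose size exceeds that of $G$ by a constant depending on $k$ and whose only new tick is $t_\ell$, with the following property. For every $T\ge1$ there is $T'\ge\exp_{2k-13}(T)$ such that:
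\begin{enumerate}
\item every run of $G'(T)$ performs at least $\gamma=2^{2T+1}$ ticks $t_\ell$;
\item the runs performing exactly $\gamma$ of them realise the same outcomes and other tick counts as the runs of $G(T')$.
\end{enumerate}
\end{proposition}
\begin{proof}
The stage $G'$ begins with $\lambda N_oN_R$, and we reason with both variables equal to $\num T$. Let $\All=\{0,\dots,T\}$. For $e\in D_o$, let $\lfloor e\rfloor$ be the part of $e$ with at most $\gamma$ ticks $t_\ell$. This operation commutes with unions.

\emph{Step 1: pools.}
For a binary operation $\star$ on $Z$ and $g:Z\to Z$, put
\[
\s{fork}_Z(\star,g)=\lambda K.\ N_Z\,\big(\lambda K'uv.\ K'(g\circ u)\,v\ \star\ K'u\,(g\circ v)\big)\,K\,\mathrm{id}\,\mathrm{id}.
\]
Applied to $K$, this is a $\star$-combination of $2^T$ terms $K\,g^j\,g^{T-j}$, in which every $j\in\All$ occurs.

For $P\subseteq\All$, define the \emph{pool} $\langle P\rangle\in D_O$ by $\langle P\rangle K=\bigcup_{i\in P}K\,(d^it_\ell)\,(d^{T-i}t_\ell)$. Thus $\langle\emptyset\rangle=\bot$. Put
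\begin{align*}
p_0&=\lambda K.\ \s{fork}_o(\orr,d)\,(\lambda uv.\ K\,(u\,t_\ell)\,(v\,t_\ell)),\\
\s{audit}&=\lambda p.\ \s{fork}_o(\,;\,,d)\,\big(\lambda uv.\ p\,(\lambda xy.\ u\,x;v\,y)\big).
\end{align*}
The term $p_0$ denotes $\langle\All\rangle$. In $\s{audit}\langle P\rangle$, a factor with index $j$ selects some $i\in P$ and performs $2^{i+j}+2^{2T-i-j}$ ticks. This is at least $2^{T+1}$, with equality exactly when $i=T-j$. So the audit performs at least $\gamma$ ticks, and can perform exactly $\gamma$ if and only if $P=\All$.

\emph{Step 2: tests without ticks.}
Define two terms of type $R\to R$:
\[
\s m=\lambda r\,p\,q.\ p\,\big(\lambda xy.\ r\,p\,(q\orr\lambda K.Kxy)\big),\qquad \s f=\lambda r\,p\,q.\ r\,q\,\Omega .
\]
The first copies one element from the pool $p$ into the pool $q$. The second replaces $p$ by $q$ and empties $q$. Therefore
\[
\s m^j(\s f\,r)\,\langle P\rangle\,\bot=\bigcup_{i_1,\dots,i_j\in P}r\,\langle\{i_1,\dots,i_j\}\rangle\,\bot .
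\]
For $r\in D_R$ and $e\in D_o$, write $r\sim e$ if $\lfloor r\langle\All\rangle\bot\rfloor=e$ and $\lfloor r\langle P\rangle\bot\rfloor=\emptyset$ for every $P\ne\All$. This relation is preserved by joins. Abbreviate $w(\s f\,r)$ as $[w]\,r$. Since $\All$ has $T+1$ elements, the last display shows that
\begin{equation}\label{eq:guard}
r\sim e\quad\text{implies}\quad[\s m^j]\,r\sim
\begin{cases}e&\text{if }j>T,\\ \emptyset&\text{if }j\le T.\end{cases}
\end{equation}

\emph{Step 3: an ideal language.}
Consider the simply typed $\lambda$-calculus with $\mathrm{fix}$ over three ground types $o,\rho,\iota$. Put $\BB=\rho\to\rho\to\rho$, with Church Booleans. Add constants $\s{top},\s{dec},\s{zero}$ for $\iota$, and a constant $\s{exit}:C_o^{(k-6)}\to C_R^{(k-6)}\to\rho$.

Interpret $o$ and $\rho$ by $D_o$, and $\iota$ by the flat domain on $\All$. Interpret $\s{top}$ by $T$, $\s{dec}$ by the strict predecessor with $\s{dec}\,0=\bot$, and $\s{zero}$ by the strict zero test. Interpret $\s{exit}\,\phi\,\psi$ by $\lfloor a_\ell^\gamma\cdot\s{next}_G\,\phi\,\psi\rfloor$.

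Then $\iota$ is a counter of range $T+1$. Apply Lemma~\ref{lem:count} $k-7$ times, and let $W:\rho$ be the loop for the resulting counter. Its range is $I+1=\exp_{k-7}(T+1)$, so $I\ge\exp_{k-7}(T)$. By \eqref{eq:loop}, $W$ denotes $a_\ell^\gamma\sem{G(T')}$, where $T'=\exp_{k-6}(I)\ge\exp_{2k-13}(T)$.

\emph{Step 4: translation.}
Translate types by $o^*=o$, $\rho^*=R$ and $\iota^*=C_R\to R$. The number $j$ will be carried by the pair $(\s m^j,\s m^{T-j})$. With $S=\s{fork}_R(\orr,\s m)$, translate the constants by
\begin{align*}
\s{top}^*&=\lambda K.\ S\big(\lambda uv.\ [\s m\circ u]\,(Kuv)\big),\\
\s{zero}^*&=\lambda x\,r\,r'.\ x\big(\lambda uv.\ [\s m\circ v]\,r\ \orr\ [u\circ u\circ v]\,r'\big),\\
\s{dec}^*&=\lambda x\,K.\ x\Big(\lambda uv.\ S\big(\lambda u'v'.\ [u\circ v']\,([\s m^2\circ u'\circ v]\,(Ku'v'))\big)\Big),\\
\s{exit}^*&=\lambda\phi\,\psi\,p\,q.\ \s{audit}\,p\,;\ \s{next}_G\,\phi\,\psi .
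\end{align*}
Since $\iota^*$ has order $6$, the translated counter has values of order $k-1$. So $W^*$ has order $k$.

Define a logical relation between the run model and the ideal model. At $o$ it is equality, and hence it is equality at all types built from $o$. At $\rho$ it is $\sim$. At $\iota$, put $x\sim i$ if $xK\sim e_i$ whenever $K\,\s m^j\,\s m^{T-j}\sim e_j$ for all $j\in\All$; here $e_\bot=\emptyset$. These relations contain $(\bot,\bot)$ and are closed under suprema of chains.

Each translated constant is related to its ideal meaning. For the first three this follows from \eqref{eq:guard}. Let $(u,v)$ carry $i$ and $(u',v')$ carry $j$.
\begin{itemize}
\item The test in $\s{top}^*$ has exponent $i+1$, so it succeeds exactly when $i=T$.
\item The tests in $\s{zero}^*$ have exponents $T+1-i$ and $T+i$. They succeed exactly when $i=0$ and $i>0$, respectively.
\item The tests in $\s{dec}^*$ have exponents $T+i-j$ and $T+2+j-i$. Both succeed exactly when $j=i-1$.
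\end{itemize}
For $\s{exit}^*$ it follows from the property of the audit in Step 1.

By the fundamental lemma of logical relations, $\sem{W^*}\sim\sem W$. In particular
\[
\lfloor\sem{W^*p_0\,\Omega}\rfloor=a_\ell^\gamma\sem{G(T')}.
\]
So $G'=\lambda N_oN_R.\ W^*p_0\,\Omega$ has the required properties.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $G_{L+1}=\lambda N_oN_R.\ \s{fork}_o(\,;\,,d)(\lambda uv.\,t_{L+1})$, so that $G_{L+1}(T)$ performs $2^T$ ticks. For $\ell=L,\dots,1$, obtain $G_\ell$ from $G_{\ell+1}$ by Proposition~\ref{prop:stage}.

Let $M$ be the loop $W$ with the native counter and $\s{exit}=\s{next}_{G_1}$. It has order $k$ and size $s^{O(1)}$. By \eqref{eq:loop}, it denotes $G_1(T)$ for some $T\ge\exp_{2k-6}(s-1)$. Apply Proposition~\ref{prop:stage} successively for $\ell=1,\dots,L$. It shows that leading runs exist and that each performs at least $\exp_h(s-1)$ ticks $t_{L+1}$, where
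\[
h=(2k-6)+(2n-2)(2k-13)+1>(2n-1)(2k-13).
\]
Together with Lemma~\ref{lem:lex} and Theorems~\ref{thm:single} and~\ref{thm:two}, this proves (3).

Finally, $4kn+1-\hh(k,n)$ is at most $26n+2k$ for $k\ge8$, and at most $28n+1$ otherwise. Also $\hh(k,n)\ge kn$ for $k\ge14$, and $\hh(k,n)\ge2n\ge kn/7$ for $2\le k\le13$.
\end{proof}

\begin{remark}[actual probabilities]
The definition of the tropical degree gives $X$ and $\overline X$ independent costs. The tower growth does not depend on this. Use only $X_1,\dots,X_{n-1}$ as $a_1,\dots,a_L$, so that $L=n-1$ and their complements occur in no run. Choose probabilities $p_n=\frac12$ and $0<p_1\ll\dots\ll p_{n-1}\ll1$. Only finitely many monomials can be optimal, so for sufficiently separated probabilities every most likely run is leading. The same proofs then give towers of height $n+1$ at order two, and $n(2k-13)$ at order $k\ge8$.
\end{remark}

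\section{Conclusion}\label{sec:conc}

\paragraph{Related Work}
The tropical degree, its finiteness and the two inference tasks come from \cite{BP}, which builds on the weighted relational semantics \cite{LMMP}. Generating functions obtained from that semantics are used in \cite{DFP} to decide almost sure termination for a class of programs with restricted duplication. That problem is undecidable for general recursion schemes \cite{KDG}, whereas most likely runs require no such restriction.

Computability of the degree on the finitary fragment, without any bound, could also be obtained by combining higher-order model checking \cite{Ong} with the method of Valk and Jantzen \cite{VJ}. The contribution here is the quantitative theorem. Finite models are a standard tool in this area (e.g.~\cite{Aehlig}). Programs of order zero give polynomial systems, whose fixpoints over absorptive semirings are studied in \cite{Naaf}.

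Our order $k$ corresponds to order $k+1$ for word-generating schemes. Thus Theorem~\ref{thm:single} extends the triply exponential example of \cite{MMZ} to all orders. The upper bounds of that paper concern downward closures, while the tropical degree depends on minimal monomials. As noted in the introduction, the pools and the final audit in Proposition~\ref{prop:stage} follow Uezato \cite{Uezato}, who uses them to obtain higher-order languages that are not context-sensitive.

\paragraph{Future Work}
We have determined $\hh(k,n)$ exactly only for $k=1$. For $k\ge2$ an additive gap of $O(k+n)$ remains; for instance, we only know that $2n\le\hh(2,n)\le8n+1$. The constant $13$ has not been optimised. Order one shows that the upper bound is not always attained, so an exact formula may have to treat small orders separately.

\appendix

\section{Proofs from Section~\ref{sec:lang}}

\begin{proof}[Proof of Lemma~\ref{lem:adeq}]
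If $P$ reduces to $P'$ in one step of weight $\mu$, then $\mu\sem{P'}\le\sem P$, by inspection of the rules. So every run is recorded in $\sem M$.

For the converse we follow Plotkin \cite{Plotkin}. For closed $P:o$, write $e\lhd P$ if every element of $e$ is realised by a run of $P$. At arrow types, write $e\lhd P$ if $ee'\lhd PP'$ whenever $e'\lhd P'$. Induction on types shows two facts. The set $\{e\mid e\lhd P\}$ is closed under arbitrary joins. If $P$ reduces to $P'$ with weight $\mu$ and $e\lhd P'$, then $\mu e\lhd P$.

Induction on terms now shows that the denotation of a term in an environment is related to each of its instances by related closed terms. For a fixpoint, apply the second fact to each Kleene iterate and then take the join. Hence $\sem M\lhd M$.
\end{proof}

\section{Proofs from Section~\ref{sec:one}}

\begin{proof}[Proof of Lemma~\ref{lem:der}]
In every model, $\sem M$ is the value of $F_M(\bot,\dots,\bot)$ in the least solution of the equations. This is the correctness of $\lambda$-lifting; the equation for $F_f$ is valid because the free variables of $\fix f.P$ are not rebound inside $P$.

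Consider a derivation $u$ of $(F,b,S)$ in the run model. Suppose that the argument in each slot $x\in S$ can return the required value with monomial $\mu_x$. Induction on $u$ shows that $F$ can return $b$ with monomial $\nu_u+\sum_xm_u(x)\mu_x$. This proves the first claim.

For the second, use the model of Proposition~\ref{prop:short} with $V=[0,\infty]$, so that no rounding occurs. By Lemma~\ref{lem:nf} and continuity, $\sem M_b$ is the optimal cost. We show by induction on $r$ that the $r$-th Kleene iterate of $F$, at outcome $b$ and slot costs $v$, equals
\[
\min_u\ (\nu_u\cdot z+m_u\cdot v),
\]
where $u$ ranges over derivations of states $(F,b,S)$ with at most $r$ nodes on each branch. All cases except application are immediate. For an application, the expression of the function child is monotone in the cost of each slot. So the minimum is attained by using one cheapest derivation for all consultations of that slot.

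Hence the optimal cost is the infimum of the costs of the derivations of $(F_M,b,\emptyset)$. This infimum is attained by Dickson's lemma.
\end{proof}

\end{document}
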